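\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setenumerate[1]{label={\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FEt}{FEt}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
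\newcommand{\fm}{\mathfrak{m}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\begin{document}
\title{Moduli of formal torsors for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D23, Secondary: 14H30, 14G17}
\keywords{power series field, wild ramification, Deligne-Mumford stacks, torsors, stable curves}

\begin{abstract}
Let $G$ be any finite \'etale group scheme over a field of characteristic $p>0$. We show that $G$-torsors over the formal punctured disk are classified by a limit of Deligne-Mumford stacks of finite type, which answers a question of Yasuda. These stacks can be chosen separated exactly when $G$ has a normal Sylow $p$-subgroup. The main step is the construction of a fine moduli space for pointed Galois covers of the affine line with arbitrary group.
\end{abstract}

\maketitle

\section*{Introduction}

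Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite \'etale group scheme over $k$ or, more generally, over $k((t))$. This paper studies the fibered category $\Delta_G$ which sends a $k$-algebra $B$ to the groupoid of $G$-torsors over $\Spec B((t))$. Its objects are called formal torsors. The motivic integrals of the wild McKay correspondence are taken over $\Delta_G$ (see \cite{Ya}).

For a finite group of order prime to $p$, there are only finitely many formal torsors over an algebraically closed field. As soon as $p$ divides the order, they vary in families of arbitrarily large dimension. One therefore expects $\Delta_G$ to be a limit of algebraic stacks.

The first result in this direction is due to Harbater \cite{Ha}, who described the moduli of pointed torsors under a $p$-group as a limit of affine spaces. Parameter spaces for some non-abelian groups were found by Pries \cite{Pr} and Obus-Pries \cite{OP}. Tonini and Yasuda \cite[Theorem A]{TY} proved that $\Delta_G$ is a limit of separated Deligne-Mumford (DM) stacks when $G$ is geometrically of the form $H\rtimes C$, with $H$ a $p$-group and $C$ cyclic of order prime to $p$. Zhang \cite{Zha} constructed local and global moduli spaces for constant groups of this form. Darda and Yasuda \cite{DY} extended the theorem of \cite{TY} to group schemes over $k((t))$ which are geometrically products of such groups.

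All these groups have a normal Sylow $p$-subgroup. For a general group, Tonini and Yasuda \cite{TY2} obtained only a so-called P-moduli space, which forgets how the strata fit together. Yasuda \cite[Section 8]{Ya} asks whether $\Delta_G$ is always a limit of DM stacks of finite type. One difficulty is that the inertia group of a special member of a family need not embed in that of the general member (Example \ref{ex:S3}).

Our main result answers this question. It also determines the groups for which the conclusion of \cite[Theorem A, 1)]{TY} holds in its original, separated form.

\begin{mainthm}\label{A}
Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite \'etale group scheme over $k((t))$.
\begin{enumerate}
\item\label{A1} We have $\Delta_G\simeq\varinjlim_n\cX_n$, where the $\cX_n$ are DM stacks of finite type over $k$ with affine diagonal and the transition maps are finite and universally injective. The system admits a direct system of \'etale atlases $X_n\to\cX_n$ with $X_n$ affine.
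\item\label{A2} If $G$ is defined over $k$, the following conditions are equivalent:
\begin{enumerate}
\item the group $G(\overline k)$ has a normal Sylow $p$-subgroup;
\item in \ref{A1}, one can take the $\cX_n$ separated and the maps $X_n\to\cX_n$ finite;
\item $\Delta_G$ is the limit of some direct system of separated DM stacks.
\end{enumerate}
\item\label{A3} If $G$ is constant and has a normal Sylow $p$-subgroup, one can take $\cX_n=[X_n/G]$.
\end{enumerate}
\end{mainthm}

Assertion \ref{A1} fails for every finite group scheme over $k$ which is not \'etale (Remark \ref{rem:nonetale}). We make no claim about smoothness of the $\cX_n$, which \cite{TY} obtains for $p$-groups.

Here is the plan of the proof. There is no induction on the group. We first solve a global problem. For a finite group $G$, let $M(B)$ be the set of isomorphism classes of $G$-torsors over $\A^1_B$ with a section over the origin. Let $M_d\subseteq M$ be the subfunctor where the different at infinity has degree at most $d$ in every geometric fiber.

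\begin{mainthm}\label{B}
Let $G$ be any finite group. For each $d\geq0$ there is an affine scheme $Q_d$ of finite type over $\F_p$ such that $M_d(B)=Q_d(B_\perf)$, functorially in the $\F_p$-algebra $B$. The functor $M$ is a limit of affine schemes of finite type over $\F_p$ with finite and universally injective transition maps.
\end{mainthm}

To prove this, we mark a compactified cover at its points over $0$ and $\infty$, and let it degenerate as a stable curve. A tangent vector at the distinguished marked point turns each stable limit back into an \'etale cover of the affine line (Lemma \ref{lem:extension}). By a theorem of Keel \cite{Ke}, the cotangent line at that point is semiample in characteristic $p$. The space of tangent vectors therefore contracts to an affine cone mapping to $M$. The scheme $Q_d$ is the quotient of finitely many such cones by a finite equivalence relation, and this quotient exists by a theorem of Koll\'ar \cite{Ko}. The idea of representing a functor on perfect rings by contracting a proper cover with Keel's results is taken from Bhatt and Scholze \cite{BS}.

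We then pass from global to formal torsors. By the theorem of Katz and Gabber \cite{Ka}, every formal torsor over an algebraically closed field comes from an equivariant torsor over the affine line. Formal patching, in the style of Harbater and Stevenson \cite{HS}, shows that restriction to the punctured disk is an \'etale morphism. This gives an atlas of $\Delta_G$. The criterion for separatedness uses Raynaud's solution of Abhyankar's conjecture \cite{Ra}.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:prelim} contains the results we quote and two lemmas on Laurent series. Section \ref{sec:systems} explains how to produce direct systems of DM stacks from groupoids of perfect schemes. Theorem \ref{B} is proved in Section \ref{sec:line} and Theorem \ref{A} in Section \ref{sec:formal}.

\section{Notation and terminology}\label{sec:notation}

All rings are $\F_p$-algebras, and ``finite type'' refers to $\F_p$ unless another base is named. Fibered categories are fibered in groupoids over affine schemes, and stacks are taken for the fppf topology. A fibered category is \emph{limit preserving} if it commutes with filtered colimits of rings. We write $\FEt(B)$ for the category of finite \'etale covers of $\Spec B$. Groups act on torsors from the right.

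Direct systems are indexed by $\mathbb N$, and $(\varinjlim\cX_n)(B)=\varinjlim\cX_n(B)$. Such limits commute with fiber products, and a limit of stacks is a stack \cite[Propositions A.2 and A.5]{TY}. A \emph{direct system of \'etale atlases} consists of compatible \'etale surjections $X_n\to\cX_n$ such that $X_n=\cX_n\times_{\cX_{n+1}}X_{n+1}$.

The perfection $B_\perf$ of a ring is its colimit along the Frobenius. For a perfect ring $A$ we put $h_A(B)=\Hom(A,B_\perf)$. Morphisms $h_A\to h_{A'}$ correspond to ring maps $A'\to A$. A closed subset of $\Spec A$ with radical ideal $J$ cuts out the subfunctor $h_{A/J}$.

A \emph{model} of a perfect ring $A$ is a finitely generated subring with perfection $A$. If $A^0$ is a model and $q$ is a power of $p$, then the ring $(A^0)^q$ of $q$-th powers is again a model, and $A^0$ is finite over it. Every finitely generated subring of $A$ has its $q$-th powers in $A^0$ for large $q$. Consequently a subring lying between two models is a model.

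\section{Preliminaries}\label{sec:prelim}

\subsection{Results from the literature}

We use the following facts freely. A universal homeomorphism induces an equivalence of \'etale sites, and an isomorphism of perfections \cite[Lemma 3.8]{BS}. Finite \'etale covers satisfy effective descent along proper surjections of Noetherian schemes \cite[IX, 4.12]{SGA1}.

\begin{thm}[Katz-Gabber {\cite[Theorem 1.4.1]{Ka}}]\label{thm:KG}
Let $K$ be an algebraically closed field. Call a finite \'etale cover of $\Spec K[t,t^{-1}]$ \emph{special} if it is tame at $t=\infty$ and its monodromy group has a normal Sylow $p$-subgroup. Restriction is an equivalence from the category of special covers to $\FEt(K((t)))$.
\end{thm}

\begin{thm}[Keel {\cite[Theorem 0.4]{Ke}}]\label{thm:Keel}
Let $n\geq3$ and let $\psi$ be the cotangent line bundle at one of the marked points on the stack $\Mbar_{g,n}$ of stable curves over $\F_p$. The pullback of $\psi$ to any proper $\F_p$-scheme has a globally generated positive power.
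\end{thm}

Keel states this for the bundle $\omega_\pi(\Sigma)$ on the universal curve over $\Mbar_{g,n-1}$. That curve is $\Mbar_{g,n}$, and that bundle is $\psi$. The case $(g,n)=(0,3)$ is trivial.

\begin{thm}[Koll\'ar {\cite[Definition 4 and Theorem 6]{Ko}}]\label{thm:Kollar}
Let $C$ be a reduced affine scheme of finite type over $\F_p$. Let $R\subseteq C\times C$ be a reduced closed subscheme which is finite over both factors and is an equivalence relation on geometric points. Then there is a finite surjection $C\to Q$, with $Q$ affine of finite type, whose geometric fibers are the equivalence classes.
\end{thm}

\subsection{Torsors over Laurent series}

For a finite group $G$ we regard $\Delta_G$ as a fibered category over $\F_p$.

\begin{lem}\label{lem:basic}
Let $G$ be a finite group.
\begin{enumerate}
\item $\Delta_G$ is a limit preserving fpqc stack, and $\Delta_G(B)\to\Delta_G(B_\perf)$ is an equivalence for all $B$.
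\item For $P,P'\in\Delta_G(B)$, the functor of isomorphisms from $P$ to $P'$ agrees on reduced $B$-algebras with an affine $B$-scheme.
\end{enumerate}
\end{lem}

\begin{proof}
1) Finitely generated projective $B((t))$-modules satisfy fpqc descent in $B$ (\cite[Theorem 3.11]{Dr}, \cite[Theorem 5.1.18]{EG}). The algebra structure, the action and the torsor condition are expressed by maps between tensor powers of such a module, so they descend too.

Let $B\{t\}$ be the henselization of $B[t]$ along $(t)$. By \cite[Proposition 5.4.53]{GR}, the functor $\FEt(B\{t\}[1/t])\to\FEt(B((t)))$ is an equivalence. As $B\{t\}$ commutes with filtered colimits, $\Delta_G$ is limit preserving.

The endomorphism of $B((t))$ induced by the Frobenius of $B$ commutes with $t\mapsto t^p$, and their composite is the absolute Frobenius. So it induces an autoequivalence of $\FEt(B((t)))$. The last claim follows by passing to the colimit.

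2) The scheme of isomorphisms over $B((t))$ is the spectrum of a finite $B((t))$-algebra $E$. Choose generators $e_1,\dots,e_r$ of $E$ which are integral over $B[[t]]$. If $B'$ is reduced, then $B'[[t]]$ is integrally closed in $B'((t))$, as one sees from the term of lowest order. Hence a $B((t))$-algebra map $E\to B'((t))$ is an $r$-tuple in $B'[[t]]$ satisfying the relations among the $e_i$. These relations are polynomial equations over $B$ in the coefficients of the $r$ series.
\end{proof}

In the next lemma, $s$ is the coordinate on $\A^1$ and $u=1/s$.

\begin{lem}\label{lem:patching}
Let $(B,\fm)$ be a complete Noetherian local ring with residue field $\kappa$. Then
\[
\FEt(B[s])\longrightarrow\FEt(B((u)))\times_{\FEt(\kappa((u)))}\FEt(\kappa[s])
\]
is an equivalence.
\end{lem}

\begin{proof}
We use formal gluing \cite[Tag 05ES]{SP}. For a Noetherian ring $B'$, a finite scheme over $\PP^1_{B'}$ is the same as a finite $B'[s]$-algebra, a finite $B'[[u]]$-algebra and an isomorphism between them over $B'((u))$. Put $B_i=B/\fm^i$.

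\emph{Essential surjectivity.} Let $A$ and $E_1$ be finite \'etale algebras over $B((u))$ and $\kappa[s]$, identified over $\kappa((u))$. Choose a finite $B[[u]]$-subalgebra $A^+\subseteq A$ with $A^+[1/u]=A$. The algebra $E_1$ lifts uniquely to a finite \'etale $B_i[s]$-algebra $E_i$, and the identification lifts uniquely to $B_i((u))$. Gluing $E_i$ to $A^+/\fm^iA^+$ gives compatible finite schemes over the $\PP^1_{B_i}$. By Grothendieck's existence theorem they come from a finite morphism $Y\to\PP^1_B$. Its pullback to $B[[u]]$ is $\Spec A^+$, because finite $B[[u]]$-modules are $\fm$-adically complete.

It remains to see that $Y$ is \'etale over $\A^1_B$. Let $\Sigma\subseteq\PP^1_B$ be the closed image of the non-\'etale locus. By the local criterion of flatness, $\Sigma$ does not meet $\A^1_\kappa$. By properness, every point of $\Sigma$ then specializes to the point $\infty\in\PP^1_\kappa$. The local ring of $\PP^1_B$ at this point has completion $B[[u]]$, and $A^+[1/u]$ is \'etale over $B((u))$. Hence $u$ vanishes on $\Sigma$.

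\emph{Full faithfulness.} Morphisms of finite \'etale covers are determined by their graphs, which are the open and closed subschemes of the product having degree one over the source. So we only need to treat idempotents of a finite \'etale $B[s]$-algebra $E$. An idempotent of $E$ is determined by its image in $E/\fm E$, because $\A^1_B$ is connected.

Conversely, let $e\in A=E\otimes_{B[s]} B((u))$ and $e_1\in E/\fm E$ be idempotents which agree over $\kappa((u))$. Choose $A^+$ as above containing $e$, and glue it to $E$ to get a finite scheme $Y$ over $\PP^1_B$. The idempotents $e$ and $e_1$ glue to an idempotent on the closed fiber of $Y$. This lifts to $Y$, as $Y$ is proper over $B$. The image of the lift in $A^+$ is $e$, since $\fm A^+$ lies in the Jacobson radical of $A^+$.
\end{proof}

\section{Direct systems from perfect groupoids}\label{sec:systems}

Let $A$ be a perfect ring with a model $A^0$. By the invariance of the \'etale site, every \'etale $A$-algebra $E$ is perfect and has a unique model $E^0$ which is \'etale over $A^0$. We call it the \emph{induced} model. It is functorial in $E$ and satisfies $E=E^0\otimes_{A^0}A$.

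The following lemma is a version for stacks of a fact about perfect algebraic spaces proved by Zhu \cite[Appendix A]{Zhu}.

\begin{lem}\label{lem:model}
Let $R\rightrightarrows X$ be a groupoid of affine schemes with \'etale source and target maps. Suppose that $\cO(X)$ is perfect and has a model. Then $R\rightrightarrows X$ is the perfection of a groupoid with \'etale source and target maps, formed by the spectra of models of $\cO(R)$ and $\cO(X)$.
\end{lem}

\begin{proof}
The stack $\cX=[X/R]$ has affine diagonal. Fix a model $A^1$ of $\cO(X)$. Consider \'etale maps $V\to\cX$ such that $V$ is affine and $\cO(V)$ is perfect and has a model. The scheme $V'=V\times_\cX X$ is affine, \'etale over $X$, and \'etale and surjective over $V$. Let $\cO^1(V')$ be the model of $\cO(V')$ induced by $A^1$, and set
\[
\cO^0(V)=\cO(V)\cap\cO^1(V')\subseteq\cO(V').
\]

We claim that $\cO^0(V)$ is a model of $\cO(V)$. Choose a model $\Lambda$ of $\cO(V)$ contained in $\cO^1(V')$, and let $\Lambda'$ be the model of $\cO(V')$ induced by $\Lambda$. Since $\Lambda\to\Lambda'$ is faithfully flat, $\cO(V)\cap\Lambda'=\Lambda$. For large $q$ we have $\cO^1(V')^q\subseteq\Lambda'$, and so $\Lambda\subseteq\cO^0(V)\subseteq\Lambda^{1/q}$. This proves the claim.

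Let $W\to V$ be a morphism over $\cX$ between two such schemes. It is \'etale. Let $\Lambda_W$ be the model of $\cO(W)$ induced by $\Lambda$. The functor $-\otimes_\Lambda\Lambda_W$ takes $\cO(V)$ to $\cO(W)$ and $\cO(V')$ to $\cO(W')$. By the uniqueness of induced models, it takes $\cO^1(V')$ to $\cO^1(W')$. Being exact, it preserves intersections. Thus $\cO^0(W)=\cO^0(V)\otimes_\Lambda\Lambda_W$, which is the model induced by $\cO^0(V)$.

It follows that $V\mapsto\Spec\cO^0(V)$ is a functor which sends all morphisms to \'etale morphisms and preserves fiber products. All structure maps of the groupoid are morphisms over $\cX$, so we can apply this functor to it. The groupoid axioms still hold, because they hold on the perfections.
\end{proof}

\begin{prop}\label{prop:system}
Let $N\to\Delta$ be an epimorphism from a sheaf to a stack, and put $R=N\times_\Delta N$. Suppose that $N$ is the union of subfunctors $N_0\subseteq N_1\subseteq\cdots$ with the following properties:
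\begin{enumerate}
\item the preimages of $N_d$ under the two projections $R\to N$ are the same subfunctor $R_d$;
\item $N_d=h_{A_d}$ and $R_d=h_{\Gamma_d}$ for perfect rings $A_d$ and $\Gamma_d$, and $A_d$ has a model;
\item the maps $A_{d+1}\to A_d$ are surjective and the two maps $A_d\to\Gamma_d$ are \'etale.
\end{enumerate}
Then $\Delta\simeq\varinjlim\cX_d$ for a system $X_d\to\cX_d$ over $\F_p$ with all the properties listed in Theorem \ref{A}, \ref{A1}. The schemes $X_d$ and $X_d\times_{\cX_d}X_d$ are the spectra of models of $A_d$ and $\Gamma_d$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:model}, choose models $A_d^0$ and $\Gamma_d^0$ whose spectra form an \'etale groupoid $R^0_d\rightrightarrows X_d$. We may replace both models by their $q$-th powers. Doing so for $d=1,2,\dots$ in turn, we arrange that $A^0_{d+1}$ maps into $(A^0_d)^p$ and that $\Gamma^0_{d+1}$ maps into $(\Gamma_d^0)^p$. We obtain a direct system of groupoids, with compatible maps to $R\rightrightarrows N$. The stacks $\cX_d=[X_d/R_d^0]$ are DM of finite type and have affine diagonal.

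Since $A_{d+1}\to A_d$ is surjective, $X_d\to X_{d+1}$ is finite and universally injective. The map $R^0_d\to R^0_{d+1}\times_{X_{d+1}}X_d$ is a morphism of \'etale $X_d$-schemes. By 1) it is an isomorphism on perfections, hence an isomorphism. Therefore $X_d=\cX_d\times_{\cX_{d+1}}X_{d+1}$. So the atlases form a direct system, and $\cX_d\to\cX_{d+1}$ is finite and universally injective.

Let $B$ be a ring. As $A_d^0$ is finitely presented, any map $A^0_d\to B_\perf$ lifts to $B$ on the subring $(A^0_d)^{p^e}$ for large $e$. Likewise, two maps $A_d^0\to B$ which agree in $B_\perf$ agree on this subring for large $e$. Now $A^0_{d+e}$ maps into $(A^0_d)^{p^e}$, so $\varinjlim X_d(B)=N(B)$. In the same way $\varinjlim R^0_d(B)=R(B)$. Thus $N\to\varinjlim\cX_d$ is an epimorphism of stacks whose fiber product with itself is $R$. Hence $\varinjlim\cX_d\simeq\Delta$.
\end{proof}

\section{Pointed torsors over the affine line}\label{sec:line}

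In this section $G$ is a finite group and $\A^1=\Spec\F_p[s]$.

\subsection{The functor $M$}

Recall that $M(B)$ is the set of isomorphism classes of pairs $(P,y)$, where $P\to\A^1_B$ is a $G$-torsor and $y$ is a section of $P$ over $s=0$. Such a pair has no nontrivial automorphism, because the fibers of $\A^1_B\to\Spec B$ are connected. Hence $M$ is an fpqc sheaf, and we extend it to all schemes. It is limit preserving and satisfies $M(B)=M(B_\perf)$. The class of the trivial torsor is denoted by $o$.

For $\lambda\in B$ and $a\in M(B)$, let $\lambda\cdot a$ be the pullback of $a$ along $s\mapsto\lambda s$. This is an action of the multiplicative monoid $\A^1$, and $0\cdot a=o$. If $\lambda$ is a unit, $\lambda\cdot(P,y)$ is the same scheme $P$ with structure map $s/\lambda$.

Let $K$ be algebraically closed and $a=(P,y)\in M(K)$. Let $Y$ be the smooth compactification of $P$, which may be disconnected. We write $\delta(a)$ for the degree of the different of $Y\to\PP^1_K$. It depends only on the restriction of $P$ to $K((1/s))$, and the Hurwitz formula gives
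\[
\delta(a)=2|G|-2\chi(\cO_Y).
\]
The subfunctor $M_d$ is defined by the condition $\delta\leq d$ at all geometric points.

\begin{lem}\label{lem:M}
\begin{enumerate}
\item For a scheme $S$ and $a,b\in M(S)$, the points at which the geometric fibers of $a$ and $b$ agree form a closed subset. If this subset is $S$, then $a=b$.
\item Let $T\to C$ be a proper surjection of Noetherian schemes, and let $a\in M(T)$ be constant on its geometric fibers. Then $a$ comes from a unique element of $M(C)$.
\item The constancy in 2) is automatic if the geometric fibers are connected.
\end{enumerate}
\end{lem}

We write $\{a=b\}$ for the closed subset in 1), with its reduced structure.

\begin{proof}
1) We may assume $S=\Spec B$. The scheme of isomorphisms between the two torsors is the spectrum of a finite \'etale $B[s]$-algebra $E$. The two sections give a point of it over $s=0$, which lifts uniquely to $\iota\colon E\to B[[s]]$. The elements $a$ and $b$ agree over a $B$-algebra $B'$ if and only if the image of $E$ in $B'[[s]]$ lies in $B'[s]$.

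Choose generators $e_i$ of $E$ and monic equations for them, with coefficients of degree at most $D$ in $s$. If $B'$ is reduced, a root in $B'[s]$ of such an equation has degree at most $D$. So for reduced $B'$, the condition is that the coefficients of $s^j$ in the $\iota(e_i)$ vanish in $B'$ for all $j>D$. Both claims follow, since $M(B)=M(B_{\mathrm{red}})$.

2) By 1), the two pullbacks of $a$ to $T\times_CT$ agree. The isomorphism between them is unique, so it is a descent datum for $\A^1_T\to\A^1_C$. It is effective.

3) Let $T$ be proper and connected over an algebraically closed field $K$. Then $\pi_1(\A^1_T)=\pi_1(T)\times\pi_1(\A^1_K)$ by \cite[X, 1.7]{SGA1}. The section $y$ trivializes $P$ over $T\times\{0\}$, so $P$ is a pullback from $\A^1_K$. The section $y$ is then constant, as $T$ is connected.
\end{proof}

\begin{lem}\label{lem:bounded}
For each $d$ there are an affine scheme $S$ of finite type and $a\in M(S)$ such that the image of $S(K)\to M(K)$ is $M_d(K)$ for every algebraically closed field $K$.
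\end{lem}

\begin{proof}
A pointed torsor over $K$ is induced from the connected component of its marked point, which is a torsor under a subgroup $H\subseteq G$. Induction multiplies $\delta$ by $[G:H]$. There are thus finitely many possibilities for $H$ and for the genus $g$ of the compactification $f\colon Y\to\PP^1$ of this component. Fix $H$ and $g$.

The bundle $f^*\cO(2g+1)$ is very ample of fixed degree. The graphs of $f$ and of the elements of $H$ have fixed Hilbert polynomials with respect to it. So the theory of Hilbert schemes gives a scheme $S$ of finite type carrying the following data: a smooth proper family of connected curves of genus $g$, a map $f$ from it to $\PP^1_S$, an $H$-action over $\PP^1_S$ and a section over $s=0$. All the covers in question occur as geometric fibers of this family.

The points of $S$ over which $f^{-1}(\A^1)$ is an $H$-torsor form a constructible set. Replace $S$ by a finite disjoint union of locally closed affine subschemes covering exactly this set. By the fiberwise criterion for flatness, $f^{-1}(\A^1_S)$ is then an $H$-torsor. We induce it to $G$ and take the disjoint union over all pairs $(H,g)$.
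\end{proof}

\subsection{Cones}

\begin{defn}
A \emph{cone over $M$} is a morphism $c\colon C=\Spec A\to M$ with the following properties. The ring $A=\bigoplus_{i\geq0}A_i$ is reduced, graded and of finite type, and $A_0$ is finite. We have $c(\lambda x)=\lambda\cdot c(x)$ for the action of the monoid $\A^1$ given by the grading. Finally, every geometric point $x$ with $c(x)=o$ lies in $V(A_+)$, where $A_+=\bigoplus_{i>0}A_i$.
\end{defn}

A finite disjoint union of cones over $M$ is again one.

\begin{lem}\label{lem:finite}
Let $c\colon C\to M$ be a cone, let $S=\Spec B$ be of finite type and let $a\in M(S)$. Then the closed subscheme $\{c=a\}$ of $C\times S$ is finite over $S$.
\end{lem}

\begin{proof}
Let $\lambda$ be the coordinate on $\A^1$, and consider $\{c=\lambda\cdot a\}\subseteq C\times S\times\A^1$. This reduced subscheme is stable under the diagonal action of $\mathbb G_m$ on $C$ and $\A^1$. So its ring $A'$ is a graded quotient of $A\otimes B[\lambda]$, with $B$ in degree $0$ and $\lambda$ in degree $1$. At its points with $\lambda=0$ we have $c=o$. Hence $A_+$ is nilpotent in $A'/\lambda A'$, and $A'/\lambda A'$ is finite over $B$. By the graded Nakayama lemma, $A'$ is finite over $B[\lambda]$. Now set $\lambda=1$.
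\end{proof}

The next lemma is the key to the construction of cones.

\begin{lem}\label{lem:extension}
Let $U$ be a normal integral affine scheme of finite type with function field $K$. Let $a=(P,y)\in M(K)$ with $P$ geometrically connected. Let $\cY\to U$ be a stable marked curve with dualizing sheaf $\omega$, whose generic fiber $Y$ is a smooth compactification of $P$. Assume that the marked points of $Y$ are the $y\sigma$ for $\sigma\in G$, together with all the points $z_1,\dots,z_r$ of $Y\setminus P$.

If $y^*ds$ is a generator of the line bundle $y^*\omega$ on $U$, then $a$ extends to an element of $M(U)$. Every geometric fiber $b$ of the extension satisfies $b\neq o$ and $\delta(b)\leq\delta(a)$.
\end{lem}

\begin{proof}
The scheme $\cY$ is normal, since $U$ is normal and $Y$ is smooth. The action of $G$ on $Y$ permutes the marked points. It extends to $\cY$, because schemes of isomorphisms between stable marked curves are finite and $U$ is normal. So $ds$ generates $(y\sigma)^*\omega$ for every $\sigma$. Let $D$ be the sum of the sections $y\sigma$. Then $1/s$ is a section of $\cO(D)$ on $Y$, and its restriction to $D$ extends to a generator of $\cO(D)|_D$.

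\emph{Step 1: $1/s$ is a section of $\cO(D)$ on $\cY$.} By normality and flatness, we may replace $U$ by its localization at a point of codimension one. Let $\varpi$ be a uniformizer, and let $e\geq0$ be minimal such that $\varpi^e/s$ is a section of $\cO(D)$. Suppose that $e>0$. The restriction $\tau$ of this section to the special fiber is nonzero, by minimality. It vanishes along $D$ as a section of $\cO(D)$, so it is a regular function. Hence it is a constant, the special fiber being proper, geometrically reduced and geometrically connected. But $\tau$ vanishes at $z_1$, because $1/s$ vanishes there on $Y$. This is a contradiction.

The sections $1$ and $1/s$ therefore generate $\cO(D)$. They define a $G$-invariant extension $f\colon\cY\to\PP^1_U$ of $s$, with $f^*(0)=D$ and $f(z_j)=\infty$. Put $\cP=f^{-1}(\A^1_U)$.

\emph{Step 2: $ds$ generates $\omega$ on $\cP$.} The map $\Omega^1_{\cY/U}\to\omega$ makes $ds$ a section of $\omega$ on $\cP$. Its zero scheme $E$ is a Cartier divisor on $\cP$ which meets neither the generic fiber nor $D$. To prove that $E$ is empty, we may again assume that $U$ is the spectrum of a discrete valuation ring.

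Let $\Theta$ be a component of the special fiber whose generic point lies in $E$. Then $\Theta$ does not meet $D$, so $f^*\cO(1)$ has degree zero on it. Thus $f$ contracts $\Theta$ to a point of $\A^1$. It follows that $\Theta$ is contained in $\cP$ and carries no marked point. Consequently $E$ is a vertical Cartier divisor on the whole of $\cY$, and by stability
\[
E\cdot\Theta=\deg(\omega|_\Theta)>0
\]
for each of its components $\Theta$. If $E\neq0$, this gives $E^2>0$. However, vertical divisors have nonpositive self-intersection, by \cite[Theorem 9.1.23]{Li} applied to a desingularization of $\cY$. So $E=0$.

\emph{Step 3: conclusion.} The map $\Omega^1_{\cY/U}\to\omega$ is not surjective at a node. By Step 2, $\cP$ is therefore smooth over $U$ and $f|_\cP$ is \'etale. As $f$ is proper, $\cP\to\A^1_U$ is finite \'etale. It is a $G$-torsor, because it is one generically. So $(\cP,y)$ extends $a$.

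Let $b$ be a geometric fiber. If $b=o$, the component of the stable curve through $y$ maps isomorphically onto $\PP^1$. Its nodes and marked points lie over $0$ and $\infty$, so there are at most two of them. This contradicts stability. Finally, let $g$ be the genus of $Y$. The compactification of $b$ is the normalization of a nonempty union of components of a stable curve of genus $g$. Its structure sheaf thus has $\chi\geq1-g$, which means that $\delta(b)\leq\delta(a)$.
\end{proof}

\begin{prop}\label{prop:cone}
Let $K$ be a finitely generated field and $a\in M(K)$. There is a cone $c\colon C\to M$ such that $a\in c(C(\overline K))$ and $\delta\leq\delta(a)$ at all geometric points of $C$.
\end{prop}

\begin{proof}
We are free to replace $K$ by a finite extension. If $a=o$, we take $C=\Spec\F_p$. Induction from a subgroup commutes with scaling, preserves nontriviality and multiplies $\delta$ by the index. So we may assume that $a=(P,y)$, with $P$ geometrically connected and $G\neq1$. We may also assume that $P$ is the complement of rational points $z_1,\dots,z_r$ in a smooth projective curve $Y$. Marking $Y$ with the $n=|G|+r\geq3$ points $y\sigma$ and $z_j$ gives a morphism $\Spec K\to\Mbar_{g,n}$.

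After enlarging $K$, this extends to a morphism $Z\to\Mbar_{g,n}$ from a normal proper variety $Z$ over $\F_p$ with function field $K$. Indeed, we can lift the point to a scheme $Z'$ which is finite and surjective over $\Mbar_{g,n}$ \cite[Th\'eor\`eme 16.6]{LMB}. We then normalize its closure in the product of $Z'$ with a projective model of $K$. Let $\psi$ be the cotangent line bundle at $y$ on $Z$, and let
\[
T=\Spec_Z\Big(\bigoplus_{i\geq0}\psi^{\otimes i}\Big)
\]
be the total space of its dual.

We first define a morphism $T\to M$. Let $\theta$ be a generator of $\psi$ on a nonempty affine open subset $U\subseteq Z$, and write $y^*ds=\mu\theta$ with $\mu\in K^*$. The torsor $\mu\cdot a$ has structure map $s/\mu$. By Lemma \ref{lem:extension}, it extends to an element $a_\theta\in M(U)$ which is nowhere trivial. For a unit $\nu$ we have $a_{\nu\theta}=\nu^{-1}\cdot a_\theta$, by Lemma \ref{lem:M}, 1). Regarding $\theta$ as a linear function on $T|_U$, we see that the maps
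\[
T|_U\longrightarrow M,\qquad v\longmapsto\theta(v)\cdot a_\theta
\]
do not depend on $\theta$. They glue to a morphism $\widetilde c\colon T\to M$ which commutes with scaling. It takes the value $o$ only on the zero section, and it satisfies $\delta\leq\delta(a)$. It takes the value $a$ at the $K$-point where $\theta=\mu^{-1}$.

By Theorem \ref{thm:Keel}, some positive power of $\psi$ is generated by sections $\theta_1,\dots,\theta_l$. As functions on $T$, they define a finite map $T\to Z\times\A^l$, and so a proper map $T\to\A^l$. Its Stein factorization is
\[
T\longrightarrow C=\Spec\Big(\bigoplus_{i\geq0}H^0(Z,\psi^{\otimes i})\Big)\longrightarrow\A^l.
\]
Thus $C$ is of finite type, and $T\to C$ is a proper surjection with geometrically connected fibers. By Lemma \ref{lem:M}, the morphism $\widetilde c$ descends to $c\colon C\to M$. It commutes with scaling, because it does so on geometric points. The zero section of $T$ maps to the vertex of $C$, so $c$ is a cone with the required properties.
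\end{proof}

\subsection{Representability}

\begin{prop}\label{prop:Md}
For each $d$ there is a cone $c\colon C\to M$ such that $c(C(K))=M_d(K)$ for every algebraically closed field $K$. For any $b\in M(B)$, the locus $\delta\leq d$ is closed in $\Spec B$, and it is all of $\Spec B$ for large $d$.
\end{prop}

\begin{proof}
Take $a\in M(S)$ as in Lemma \ref{lem:bounded}. Let $C$ be the disjoint union of the cones given by Proposition \ref{prop:cone} for the generic points of $S$. Then $c(C(K))\subseteq M_d(K)$. The map $\{c=a\}\to S$ is finite by Lemma \ref{lem:finite}, and its image contains the generic points. So it is surjective, which gives the other inclusion.

For the second claim we may assume that $B$ is of finite type. The locus $\delta\leq d$ is then the image of the finite map $\{c=b\}\to\Spec B$, so it is closed. For large $d$ it contains the generic points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
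Let $c\colon C\to M$ be as in Proposition \ref{prop:Md}. By Lemma \ref{lem:finite}, the equivalence relation $\{c\circ\mathrm{pr}_1=c\circ\mathrm{pr}_2\}\subseteq C\times C$ is finite over both factors. Let $C\to Q$ be the quotient given by Theorem \ref{thm:Kollar}. By Lemma \ref{lem:M}, 2), $c$ descends to a morphism $\overline c\colon Q\to M_d$, and $\overline c$ is bijective on geometric points. As $M_d(B)=M_d(B_\perf)$, it is enough to show that $Q(B)\to M_d(B)$ is bijective for perfect $B$.

The map is injective, since $B$ is reduced and $Q$ is affine. For surjectivity, let $b\in M_d(B)$. It comes from an element $b'\in M(B')$ with $B'$ of finite type. Passing to the closed locus $\delta\leq d$, we may assume $b'\in M_d(B')$. The scheme $W=\{\overline c=b'\}\subseteq Q\times\Spec B'$ is the image of $\{c=b'\}$, so it is finite over $\Spec B'$. The map $W\to\Spec B'$ is also bijective on geometric points. It is therefore a universal homeomorphism, and so an isomorphism on perfections. Hence $\Spec B\to\Spec B'$ lifts to $W$. The resulting point of $Q(B)$ maps to $b$.

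By Proposition \ref{prop:Md}, $M$ is the union of the $M_d$, and $M_d$ is cut out in $M_{d+1}$ by a closed subset. The last assertion of the theorem follows from Proposition \ref{prop:system}, applied to the identity of $M$.
\end{proof}

\section{The stack of formal $G$-torsors}\label{sec:formal}

\subsection{Constant groups}\label{sub:constant}

Let $G$ be a finite group and let $m$ be the largest divisor of $|G|$ which is prime to $p$. Put $u=1/s$ and $t=u^m$.

\begin{defn}
Let $\cK(B)$ be the groupoid of $G$-torsors $P\to\A^1_B$ with an action of $\mu_m$ which commutes with $G$ and lifts the action $s\mapsto\zeta s$ on $\A^1_B$. Let $N\to\cK$ be the $G$-torsor which classifies sections $y$ of $P$ over $s=0$.
\end{defn}

The section $y$ is not required to be invariant. Like $M$, the functor $N$ is a limit preserving fpqc sheaf with $N(B)=N(B_\perf)$. Forgetting the action of $\mu_m$ gives a map $N\to M$, and we write $N_d$ for the preimage of $M_d$. Since $\Spec B((u))\to\Spec B((t))$ is a $\mu_m$-torsor, restriction to $B((u))$ followed by descent defines a morphism
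\[
r\colon\cK\longrightarrow\Delta_G.
\]

Let $K$ be an algebraically closed field. By Abhyankar's lemma, $\cK(K)$ is equivalent to the groupoid of $G$-torsors over $\Spec K[t,t^{-1}]$ which are tame at $t=\infty$. We use this to speak of the monodromy group of an object of $\cK(K)$, and of special objects. By Theorem \ref{thm:KG}, $r$ restricts to an equivalence from the special objects of $\cK(K)$ to $\Delta_G(K)$.

\begin{lem}\label{lem:Nd}
We have $N=\bigcup_dN_d$ and $N_d=h_{A_d}$, where the $A_d$ are perfect rings having models and the maps $A_{d+1}\to A_d$ are surjective.
\end{lem}

\begin{proof}
Let $\Xi$ be the finite \'etale $\F_p$-scheme of homomorphisms $\mu_m\to G$. An object of $N$ defines a point $\rho$ of $\Xi$ by the rule $\zeta y=y\rho(\zeta)$. Conversely, suppose that $(P,y)\in M(B)$ and $\rho\in\Xi(B)$ are given. Pointed torsors have no nontrivial automorphisms, so at most one action of $\mu_m$ gives rise to $\rho$. For the same reason, one exists if and only if
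\[
(P,y)=\zeta\cdot(P,y\rho(\zeta))\quad\text{in }M(\mu_{m,B}),
\]
where $\zeta$ is the universal root of unity. By Lemma \ref{lem:M}, 1), and because $\mu_{m,B}\to\Spec B$ is open, this is a closed condition on the points of $\Spec B$. So $N_d$ is cut out in $M_d\times\Xi$ by a closed subset. The lemma now follows from Theorem \ref{B} and Proposition \ref{prop:Md}.
\end{proof}

\begin{lem}\label{lem:Kpatch}
Let $B$ be a complete Noetherian local ring with algebraically closed residue field $\kappa$. Then
\[
\cK(B)\longrightarrow\Delta_G(B)\times_{\Delta_G(\kappa)}\cK(\kappa)
\]
is an equivalence. The same holds with $N$ in place of $\cK$.
\end{lem}

\begin{proof}
The group $\mu_m$ is constant over $B$. The equivalence of Lemma \ref{lem:patching} is compatible with the automorphisms $s\mapsto\zeta s$, so it transports the actions of $G$ and $\mu_m$. A finite \'etale cover of $\A^1_B$ with a $G$-action is a torsor if its closed fiber is one. This proves the first claim. The second follows because $N\to\cK$ is finite \'etale.
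\end{proof}

\begin{prop}\label{prop:etale}
The morphism $N\to\Delta_G$ is representable by algebraic spaces, \'etale and surjective.
\end{prop}

\begin{proof}
Since $\Delta_G$ is limit preserving, it suffices to consider maps $S\to\Delta_G$ with $S$ affine of finite type. The functor $F=N\times_{\Delta_G}S$ is a limit preserving fpqc sheaf over $S$.

Let $B$ be the strict henselization at a closed point of an $S$-scheme of finite type, and let $\kappa$ be its residue field. We claim that $F(B)\to F(\kappa)$ is bijective. By Lemma \ref{lem:Kpatch} we have $F(\widehat B)=F(\kappa)$. The map $F(B)\to F(\widehat B)$ is injective by fpqc descent. The map $F(B)\to F(\kappa)$ is surjective by Artin approximation \cite[Theorem 1.12]{Ar}. This proves the claim.

The restriction of $F$ to the small \'etale site of $S$ is the quotient of a disjoint union of \'etale $S$-schemes by an \'etale equivalence relation. So it is represented by an algebraic space $E$ which is \'etale over $S$, and there is a natural map $E\to F$. For $B$ as above, $E(B)=E(\kappa)$ is the stalk of $F$ at the geometric point $\Spec\kappa\to S$. This point lies over a closed point of $S$, so by the claim the stalk equals $F(\kappa)=F(B)$. Hence, on every $S$-scheme of finite type, $E\to F$ is bijective on stalks at closed points, and so it is an isomorphism on the small \'etale site. Both functors are limit preserving, so $E=F$.

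Surjectivity follows from Theorem \ref{thm:KG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, \ref{A1} for constant groups]
By base change we may assume $k=\F_p$. We check the hypotheses of Proposition \ref{prop:system} for $N\to\Delta_G$, which is an epimorphism by Proposition \ref{prop:etale}. The value of $\delta$ at a geometric point of $N$ depends only on its image in $\Delta_G$. So the two preimages of $N_d$ in $R=N\times_{\Delta_G}N$ are both equal to $R_d=N_d\times_{\Delta_G}N_d$. In view of Lemma \ref{lem:Nd}, it remains to describe $R_d$.

The scheme $S=\Spec A_d$ maps to $N_d$ and agrees with it on perfect rings. By Proposition \ref{prop:etale}, $E=S\times_{\Delta_G}N$ is an algebraic space which is \'etale over $S$, and hence perfect. On perfect rings it agrees with $R_d$ and with $S\times_{\Delta_G}S$. The latter is the functor of isomorphisms between two formal torsors over $S\times S$. By Lemma \ref{lem:basic}, 2), it agrees on perfect rings with an affine scheme, and therefore with the perfection $\Spec\Gamma_d$ of that scheme.

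A perfect algebraic space is determined by its points in perfect rings, so $E=\Spec\Gamma_d$. Thus $\Gamma_d$ is \'etale over $A_d$ for the first projection, and by symmetry for the second. Finally $R_d(B)=R_d(B_\perf)$ by Lemma \ref{lem:basic}, 1), so $R_d=h_{\Gamma_d}$.
\end{proof}

\subsection{General \'etale group schemes}

\begin{proof}[Proof of Theorem \ref{A}, \ref{A1}]
The group scheme $G$ is a form over $k((t))$ of a constant group $G_0$. Let $\Pi=\Aut(G_0)$, and let $\tau\in\Delta_\Pi(k)$ be the torsor of isomorphisms from $G_0$ to $G$. A $G$-torsor is the same as a lift of $\tau$ to a $(G_0\rtimes\Pi)$-torsor. Hence
\[
\Delta_G\simeq\Delta_{G_0\rtimes\Pi}\times_{\Delta_\Pi,\tau}\Spec k.
\]
Write $\Delta_{G_0\rtimes\Pi}=\varinjlim\cX'_n$ and $\Delta_\Pi=\varinjlim\cY_n$ over $\F_p$, as in the constant case. By \cite[Lemma 3.4]{TY}, after passing to a subsequence of the $\cY_n$, the two maps to $\Delta_\Pi$ come from compatible maps $\cX'_n\to\cY_n$ and $\Spec k\to\cY_n$. Set
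\[
\cX_n=\cX'_n\times_{\cY_n}\Spec k.
\]
Then $\varinjlim\cX_n\simeq\Delta_G$. The map $\cX_n\to\cX'_n\times\Spec k$ is a base change of the diagonal of $\cY_n$, so it is affine of finite type. Therefore $\cX_n$ is a DM stack of finite type over $k$ with affine diagonal. The atlases of the $\cX'_n$ pull back to a direct system of affine \'etale atlases. The transition map factors as
\[
\cX_n\longrightarrow\cX'_n\times_{\cY_{n+1}}\Spec k\longrightarrow\cX_{n+1}.
\]
The first arrow is a closed immersion, because $\cY_n\to\cY_{n+1}$ is finite. The second is a base change of $\cX'_n\to\cX'_{n+1}$. So the composite is finite and universally injective.
\end{proof}

\subsection{Separatedness}

\begin{proof}[Proof of Theorem \ref{A}, \ref{A2} and \ref{A3}]
We begin with \ref{A3}, and may assume $k=\F_p$. If $G$ has a normal Sylow $p$-subgroup, so do all its subgroups. For an algebraically closed field $K$, every object of $\cK(K)$ is then special, and $\cK(K)\to\Delta_G(K)$ is an equivalence. Hence the morphism
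\[
N\times G=N\times_\cK N\longrightarrow N\times_{\Delta_G}N
\]
is bijective on geometric points. Both sides are representable and \'etale over $N$, so it is an isomorphism. The groupoids of Proposition \ref{prop:system} are therefore given by actions of $G$, and $\cX_n=[X_n/G]$. In particular $\cX_n$ is separated and $X_n\to\cX_n$ is finite.

(a)$\Rightarrow$(b). Let $k'/k$ be a finite Galois extension over which $G$ is constant. The stack $\Delta_G\times_kk'$ has a direct system as in (b), by what we have just proved. It is a torsor over the stack $\Delta_G$ under $\mathrm{Gal}(k'/k)$. By \cite[Proposition 3.5]{TY}, the existence of such a system descends along torsors under finite groups.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Put $K=\overline k$, $V=K[[x]]$ and $L=K((x))$. We work with $K$-algebras, so $G$ is constant. Suppose that $\Delta_G=\varinjlim\cX_n$ with $\cX_n$ separated and DM. Two objects of $\Delta_G(V)$ and an isomorphism between them over $L$ all come from some $\cX_n$. As $\cX_n$ has finite diagonal, the isomorphism extends to $V$.

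Let $G'\subseteq G$ be the subgroup generated by the Sylow $p$-subgroups. Raynaud \cite{Ra} proved that every finite group generated by its Sylow $p$-subgroups is the Galois group of a connected \'etale cover of the affine line over $K$. Applied to $\Spec K[t^{-1}]$, this gives an object $P_1\in\cK(K)$ with monodromy group $G'$. By Theorem \ref{thm:KG} there is a special object $P_2\in\cK(K)$ with $r(P_1)\simeq r(P_2)$.

Let $x\cdot P_i\in\cK(V)$ be the pullback of $P_i$ along $s\mapsto xs$. Over $L$, the formal torsor $r(x\cdot P_i)$ is the pullback of $r(P_i)$ along the map $K((t))\to L((t))$ sending $t$ to $x^{-m}t$. So $r(x\cdot P_1)$ and $r(x\cdot P_2)$ are isomorphic over $L$, and hence over $V$. Fix an isomorphism over $V$.

The closed fibers $0\cdot P_i$ are special, since their monodromy groups are quotients of $\mu_m$. By Theorem \ref{thm:KG}, the reduction of our isomorphism comes from an isomorphism $0\cdot P_1\simeq0\cdot P_2$ in $\cK(K)$. Lemma \ref{lem:Kpatch} now gives $x\cdot P_1\simeq x\cdot P_2$ in $\cK(V)$. Over $\overline L$, scaling by $x$ is an automorphism of $\A^1$. Hence $P_1$ and $P_2$ have conjugate monodromy groups. It follows that $G'$ has a unique Sylow $p$-subgroup, and then so does $G$.
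\end{proof}

\begin{example}\label{ex:S3}
Let $p=2$ and let $K$ be algebraically closed. We view $S_3$-torsors as \'etale algebras of degree three. Put $B=K[x]$ and
\[
E=B((t))[y]/(y^3+xy^2+t).
\]
This algebra is \'etale, because the derivative $y^2$ is a unit. Let $E'$ be the product of $B((t))$ and the discriminant algebra of $E$. Over $K[x,x^{-1}]$, Hensel's lemma splits off a factor of degree one from $E$, so $E\simeq E'$ there. The inertia group for $x\neq0$ has order two. At $x=0$, however, $E$ is the tame cubic extension of $K((t))$, while $E'$ is split. The same family thus has two different limits in $\Delta_{S_3}$.
\end{example}

\begin{rem}\label{rem:nonetale}
Let $G$ be a finite group scheme over $k$ which is not \'etale. The automorphisms of the trivial formal torsor over $k[\epsilon]/(\epsilon^2)$ which reduce to the identity form the nonzero group $\mathrm{Lie}(G)\otimes_kk((t))$. DM stacks have no such automorphisms, and neither do their limits. So, for a finite group scheme $G$ over $k$, the fibered category $\Delta_G$ is a limit of DM stacks if and only if $G$ is \'etale.
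\end{rem}

\begin{thebibliography}{SGA1}

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[DY]{DY} R. Darda and T. Yasuda, \emph{The Batyrev--Manin conjecture for DM stacks II}, arXiv:2502.07157.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 263--304.

\bibitem[EG]{EG} M. Emerton and T. Gee, \emph{`Scheme-theoretic images' of morphisms of stacks}, Algebr. Geom. 8 (2021), 1--132.

\bibitem[GR]{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Ha]{Ha} D. Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra 8 (1980), 1095--1122.

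\bibitem[HS]{HS} D. Harbater and K. Stevenson, \emph{Patching and thickening problems}, J. Algebra 212 (1999), 272--304.

\bibitem[Ka]{Ka} N. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986), no. 4, 69--106.

\bibitem[Ke]{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999), 253--286.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Quotients by finite equivalence relations}, with an appendix by C. Raicu, in: Current developments in algebraic geometry, MSRI Publ. 59, 2012, 227--256; arXiv:0812.3608.

\bibitem[Li]{Li} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[OP]{OP} A. Obus and R. Pries, \emph{Wild tame-by-cyclic extensions}, J. Pure Appl. Algebra 214 (2010), 565--573.

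\bibitem[Pr]{Pr} R. Pries, \emph{Families of wildly ramified covers of curves}, Amer. J. Math. 124 (2002), 737--768.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994), 425--462.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TY]{TY} F. Tonini and T. Yasuda, \emph{Moduli of formal torsors}, J. Algebraic Geom. 29 (2020), 753--801; arXiv:1709.01705.

\bibitem[TY2]{TY2} F. Tonini and T. Yasuda, \emph{Moduli of formal torsors II}, arXiv:1909.09276.

\bibitem[Ya]{Ya} T. Yasuda, \emph{Open problems in the wild McKay correspondence and related fields}, arXiv:2107.07073.

\bibitem[Zha]{Zha} J. Zhang, \emph{Moduli of certain wild covers of curves}, arXiv:1904.03763.

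\bibitem[Zhu]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017), 403--492.

\end{thebibliography}

\end{document}
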